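\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Px}{\mathrm{P}_x}
\newcommand{\Pv}{\mathrm{P}_v}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\title{Exact hypocoercive rates from time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

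\begin{document}

\begin{abstract}
We characterise exactly the $L^2$ decay of linear kinetic equations that are reversible up to a flip of the velocity. If odd functions are dissipated at rate $\gamma$, then decay at a rate $\lambda\le\gamma/2$ is equivalent to a time-independent Poincar\'e inequality. This inequality implies that the semigroup is dominated, at all times, by that of a damped harmonic oscillator. Rate and prefactor are thus optimal simultaneously, and the divergence equation in the hypocoercivity theorem of Brigati, L\"orler and Wang is not needed. For Langevin dynamics with a convex potential of spectral gap $m$ we obtain the rate $\sqrt{m/3}$, whereas no rate above $\sqrt{m/2}$ can hold in general. We also answer two questions left open by these authors. Adaptive Langevin dynamics is an optimal lift, up to a universal constant, for every smooth convex potential. For the generalised Langevin equation we find the sharp order of the relaxation time for all values of the parameters.
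\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main goal}
We consider kinetic equations
\[
\partial_tf+\opT f=\mathrm L_vf ,
\]
where $\opL=\mathrm L_v-\opT$ generates a Markov semigroup $(\hat P_t)$ with invariant probability measure $\hat\mu(\mathrm dx\dif v)=\mu(\mathrm dx)\kappa(x,\mathrm dv)$. Let $\Pi$ be the average in $v$, and let $G$ be the restriction of $-\opL$ to the complex Hilbert space $L^2_0(\hat\mu)$ of mean-zero functions. Inner products are antilinear in the first argument. Operator norms are taken on $L^2_0(\hat\mu)$, and $\trel=\inf\{t:\|\hat P_t\|\le e^{-1}\}$.

Brigati, L\"orler and Wang \cite[Theorem 1]{BLW} prove exponential decay under the following hypotheses. The dynamics is a second-order lift: $\Pi\opT\Pi=0$, and $(\opT\Pi)^*\opT\Pi$ has a spectral gap $\Px$. The operator $\opT$ is non-negative. The operator $-\mathrm L_v$ is coercive on $\ker\Pi$ with constant $\Pv$, and obeys an $H^{-1}$ bound with constant $R$. Finally, a divergence equation on a time interval $[0,T]$ can be solved with regularity constants $C_{0,T},C_{1,T}$. Their proof gives
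\begin{equation}\label{eq:BLW}
\|\hat P_t\|^2\le e^{-\lambda_T(t-T)},\qquad \lambda_T=\frac{2\Pv}{1+(C_{1,T}+C_{0,T}\sqrt{R\Pv})^2}.
\end{equation}
Our goal is to replace \eqref{eq:BLW} by the exact rate and the best possible prefactor, and the divergence equation by a condition that is necessary and sufficient. This is achieved in Theorem \ref{thm:main}, under a time-reversal symmetry which cannot be dispensed with.

\subsection{From variational hypocoercivity to exact rates}
Explicit $L^2$ rates are usually obtained by twisting the norm \cite{DMS} or by averaging in time \cite{AAMN,CLW,LW}. The second method was connected with lifts in \cite{EL1} and put in abstract form in \cite{BLW,EGHLM}. Recently, Fan, Li and Lu \cite{FLL} reached the correct order for Langevin dynamics with a twisted norm. Eberle and L\"orler \cite{EL2} dispensed with the divergence equation. Using a theorem of Wei \cite{Wei}, they show for any Markov process that $(1-e^{-1})/\mathrm s_2\le\trel\le(\pi+2)/\mathrm s_2$, where $\mathrm s_2$ is the singular value gap of the generator of two independent copies. These results identify the rate at best up to a constant factor. Exact norms are known for solvable models \cite{GM,ASS}.

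We start from the classical fact that the generator becomes self-adjoint when composed with the velocity flip. H\'erau, Hitrik and Sj\"ostrand \cite{HHS} used this to show that the small eigenvalues of Kramers--Fokker--Planck operators are real. The same structure underlies the Krein space theory of damped vibrations \cite{JTW}, and our Poincar\'e inequality is akin to the min-max principle for operators with gaps \cite{DES}. The new observation is that the suitably weighted resolvent $(\zeta+G)^{-1}$ is a Stieltjes function of $\zeta(\zeta+\gamma)$. This gives a substitute for the spectral theorem, in which damped oscillators take the place of exponentials.

\subsection{Assumptions and discussion}

\begin{assumption}\label{ass:flip}
There is a self-adjoint unitary operator $\mathcal R$ on $L^2_0(\hat\mu)$ with $\mathcal RG\mathcal R=G^*$.
\end{assumption}

This is generalised detailed balance; typically $\mathcal Rf(x,v)=f(x,-v)$. We write $f_\pm=\frac12(f\pm\mathcal Rf)$ for the even and odd parts of $f$.

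\begin{assumption}\label{ass:odd}
There is $\gamma>0$ such that $\Re\ip f{Gf}\ge\gamma\|f_-\|^2$ for all $f\in\Dom(G)$.
\end{assumption}

If $\mathcal R\Pi=\Pi$, then $\|f_-\|\le\|f-\Pi f\|$. Assumption \ref{ass:odd} with $\gamma=\Pv$ then follows from the non-negativity of $\opT$ and the coercivity of $\mathrm L_v$ assumed in \cite{BLW}. We need neither the lift property, nor the $H^{-1}$ bound, nor the divergence equation. On the other hand, Assumption \ref{ass:flip} is not made in \cite{BLW}; see Remark \ref{rem:counter}.

\subsection{Main result}
For $0\le\lambda\le\gamma/2$ put $\nu=\gamma/2-\lambda$ and
\[
\Phi_\lambda(t)=e^{-\gamma t/2}\Bigl(S+\sqrt{1+S^2}\Bigr),\qquad S=\frac{\gamma\sinh(\nu t)}{2\nu},
\]
with $S=\gamma t/2$ if $\nu=0$. This is the norm of the propagator of a harmonic oscillator with friction $\gamma$ and stiffness $\lambda(\gamma-\lambda)$. Since $\sqrt{1+S^2}\le\frac\gamma{2\nu}\cosh(\nu t)$ and $2S\le\gamma te^{\nu t}$,
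\begin{equation}\label{eq:Phi}
\Phi_\lambda(t)\le\min\Bigl\{\frac{\gamma}{\gamma-2\lambda},\,1+\gamma t\Bigr\}\,e^{-\lambda t}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:flip}--\ref{ass:odd} hold, and let $0\le\lambda\le\gamma/2$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For all $f\in\Dom(G)$,
\[
\lambda\|f_+\|^2\le\Re\ip f{Gf}-\gamma\|f_-\|^2+\frac{\|(Gf)_--\gamma f_-\|^2}{\gamma-\lambda}.
\]
\item $G$ has no spectrum in the real interval $[0,\lambda)$.
\item $\|\hat P_t\|\le\Phi_\lambda(t)$ for all $t\ge0$.
\item $\limsup_{t\to\infty}t^{-1}\log\|\hat P_t\|\le-\lambda$.
\end{enumerate}
Let $\lambda_*$ be the largest $\lambda\in[0,\gamma/2]$ with these properties. If $\lambda_*<\gamma/2$, then
\begin{equation}\label{eq:two}
e^{-\lambda_*t}\le\|\hat P_t\|\le\frac{\gamma}{\gamma-2\lambda_*}\,e^{-\lambda_*t}\qquad\text{for all }t\ge0.
\end{equation}
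For every $\lambda\in(0,\gamma/2]$, equality holds in {\rm(c)} at all times for Langevin dynamics with friction $\gamma$ and potential $\lambda(\gamma-\lambda)x^2/2$.
\end{theorem}

The threshold $\gamma/2$ is natural, since underdamped oscillators have no real spectrum on linear functions and decay at exactly this rate. If \eqref{eq:BLW} also applies, with $\gamma=\Pv$, then $\lambda_*\ge\lambda_T/2$. Indeed, applying $\Pi$ in the estimate that defines $C_{1,T}$ shows $C_{1,T}\ge1$. Hence $\lambda_T/2\le\gamma/2$, and (d) holds with this value.

\begin{corollary}\label{cor}
Under Assumptions \ref{ass:flip}--\ref{ass:odd},
\[
\trel\le\frac{2.73}{\lambda_*},\qquad\lambda_*\ge\min\Bigl\{\frac\gamma2,\ \inf_{f\ne0}\frac{\|Gf\|}{\|f\|}\Bigr\}.
\]
For a second-order lift with $\mathcal R\Pi=\Pi$, we also have $\lambda_*(\gamma-\lambda_*)\le\Px$.
\end{corollary}

Thus a bound on $G^{-1}$, as in \cite{BFLS}, already gives exponential decay. Neither time averages nor a second copy of the process are needed.

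\begin{remark}[The symmetry is needed]\label{rem:counter}
On the circle $\R/2\pi\mathbb Z$, let $\opL=v\partial_x+\Pi-\mathrm{Id}$, where $v\in\{-1,n\}$ has mean zero and $n\ge2$. This is a second-order lift with $\Pv=1$ and $\Px=n$. On the Fourier mode $j\neq0$, the eigenvalues of $G$ solve $s^2-(1-ij(n-1))s+j^2n=0$. None is real, and for fixed real $s$ the resolvent on this mode is $O(1/|j|)$. So the only real spectral value is $1$, from $j=0$, and (b) holds with $\lambda=1/2$. However, one root equals $ij+\frac1{n+1}+o(1)$ as $j\to\infty$, so that $\|\hat P_t\|\ge e^{-t/(n+1)}$.
\end{remark}

\subsection{Examples}
Let $U\in C^\infty(\R^d)$ satisfy $\nabla^2U\ge-M$ with $M\ge0$. Assume that $e^{-U}$ is integrable and that $K=\nabla^*\nabla=-\Delta+\nabla U\cdot\nabla$ has spectral gap at least $m>0$. In all examples the position has law proportional to $e^{-U}$ at equilibrium, and the other variables are independent standard Gaussians. Put $X=v\cdot\nabla_x-\nabla U\cdot\nabla_v$.

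\begin{enumerate}[(i)]
\item \emph{Langevin dynamics} has $\opL=X-\gamma\nabla_v^*\nabla_v$. Theorem \ref{thm:main} applies. For convex $U$ we obtain the rate $\sqrt{m/3}\approx0.577\sqrt m$. The best explicit rate we know of is $0.085\sqrt m$ \cite{FLL}.

\item \emph{Randomised Hamiltonian Monte Carlo} (RHMC) has $\opL=X+\gamma(\Pi-\mathrm{Id})$. Theorem \ref{thm:main} applies, and (a) reads
\begin{equation}\label{eq:rhmc}
\lambda\|f\|^2\le\gamma\|f-\Pi f\|^2+\frac{\|Xf\|^2}{\gamma-\lambda}\qquad\text{for even, mean-zero }f.
\end{equation}
The theorem also covers the Zig-Zag process with refreshment, whose time-reversal symmetry is studied in \cite{AL}.

\item \emph{Adaptive Langevin dynamics} has a further variable $z\in\R$, and
\[
\opL=X+\eps^{-1}\bigl((|v|^2-d)\partial_z-zv\cdot\nabla_v\bigr)-\gamma\nabla_v^*\nabla_v.
\]
Time reversal flips $(v,z)$, so Assumption \ref{ass:odd} fails. The rate in \cite[Section 3]{BLW} deteriorates with a constant $L$ such that $\Delta U\le Ld+a|\nabla U|^2$, and it is asked there whether this is an artefact. We show that it is.

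\item The \emph{generalised Langevin equation} (GLE) has $z\in\R^d$, a coupling $\alpha>0$, and
\[
\opL=X+\alpha(z\cdot\nabla_v-v\cdot\nabla_z)-\gamma\nabla_z^*\nabla_z.
\]
Assumption \ref{ass:flip} holds with $v\mapsto-v$, but Assumption \ref{ass:odd} fails. A sharp upper bound on $\trel$ is left open in \cite{BLW}, and we prove one. Earlier work includes hypocoercivity \cite{OP} and Wasserstein contraction for strongly convex $U$ at high friction \cite{Mon,WWW}.
\end{enumerate}

We use three standard facts. First, $C_c^\infty$ is a core for these generators and their adjoints. For the diffusions this follows from hypoellipticity and a cutoff argument, as in \cite[Proposition 5.5]{HN}; for RHMC it follows from the completeness of the Hamiltonian flow. Second, $K$ and the Witten Laplacian $K+\nabla^2U$ on vector fields are non-negative and essentially self-adjoint on $C_c^\infty$ \cite{Che}. Third, Bochner's formula gives
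\begin{equation}\label{eq:bochner}
\|\nabla^2w\|^2\le\|Kw\|^2+M\|\nabla w\|^2 .
\end{equation}

Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}. Section \ref{sec:lang} treats examples (i) and (ii). Sections \ref{sec:ald} and \ref{sec:gle} treat (iii) and (iv) by resolvent estimates, with universal constants that we do not compute.

\section{The general convergence proof}\label{sec:proof}

By Assumption \ref{ass:flip}, $\mathcal RG$ and $\mathcal R\hat P_t$ are self-adjoint. Hence, for $\zeta\in\C$, $\phi\in\Dom(G)$ and $g=(\zeta+G)\phi$,
\begin{align}
\Im\ip{\mathcal R\phi}g&=\Im\zeta\,\bigl(\|\phi_+\|^2-\|\phi_-\|^2\bigr),\label{eq:im}\\
\Re\ip\phi g&\ge\Re\zeta\,\|\phi_+\|^2+(\Re\zeta+\gamma)\|\phi_-\|^2,\label{eq:re}
\end{align}
where \eqref{eq:re} is Assumption \ref{ass:odd}. For $\Im\zeta\ne0$ these combine to
\[
\Bigl(\Re\zeta+\frac\gamma2\Bigr)\|\phi\|\le\Bigl(1+\frac{\gamma}{2|\Im\zeta|}\Bigr)\|g\|.
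\]
The same bound holds for the adjoint $\mathcal R(\bar\zeta+G)\mathcal R$. So $\zeta+G$ is invertible for all non-real $\zeta$ with $\Re\zeta>-\gamma/2$.

In the next two statements we assume (b) with $0<\lambda\le\gamma/2$, and put $k_0=\lambda(\gamma-\lambda)$. The resolvent $Z=(\zeta+G)^{-1}$ then exists on $\{\Re\zeta>-\gamma/2\}\setminus(-\gamma/2,-\lambda]$. The map
\[
p=\zeta s,\qquad s=\zeta+\gamma,
\]
sends this domain conformally onto $\C\setminus(-\infty,-k_0]$, and it preserves the sign of the imaginary part.

\begin{lemma}\label{lem:st}
For $h\in L^2_0(\hat\mu)$, let $\phi=Z(h_++sh_-)$ and
\[
F_h(p)=s^{-1}\ip{h_+}\phi-\ip{h_-}\phi+\|h_-\|^2 .
\]
There is a unique positive measure $\sigma_h$ on $[k_0,\infty)$ with $F_h(p)=\int(p+k)^{-1}\sigma_h(\mathrm dk)$.
\end{lemma}

\begin{proof}
The function $F_h$ is holomorphic. With $g=h_++sh_-$, we have
\[
|s|^2\,\overline{\bigl(F_h-\|h_-\|^2\bigr)}=s\ip{\phi_+}g-\bar s\ip{\phi_-}g=\Re s\,\ip{\mathcal R\phi}g+i\Im s\,\ip\phi g .
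\]
Taking imaginary parts,
\[
-|s|^2\Im F_h=(\Re\zeta+\gamma)\Im\ip{\mathcal R\phi}g+\Im\zeta\,\Re\ip\phi g .
\]
By \eqref{eq:im}, this vanishes for real $\zeta$. For $\Im\zeta>0$ we insert \eqref{eq:im} and \eqref{eq:re}. The terms in $\|\phi_-\|^2$ cancel, leaving
\[
-|s|^2\Im F_h\ge\Im\zeta\,(2\Re\zeta+\gamma)\|\phi_+\|^2\ge0 .
\]
As $\zeta\to+\infty$, $\zeta Z\to\mathrm{Id}$ strongly, so $\phi\to h_-$ and $F_h\to0$.

Thus $F_h$ is holomorphic off $(-\infty,-k_0]$, is real on $(-k_0,\infty)$, has non-positive imaginary part on the upper half-plane, and vanishes at $+\infty$. By the Nevanlinna--Stieltjes theorem \cite[Chapters 6--7]{SSV}, every such function has a unique representation of the stated form.
\end{proof}

We can now decompose the dynamics into damped oscillators. Let
\[
A_k=\begin{pmatrix}0&-\sqrt k\\ \sqrt k&\gamma\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
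\]

\begin{proposition}\label{prop:rep}
For every $f\in L_0^2(\hat\mu)$ there are a number $r\ge0$ and a measure $\rho$ on $[k_0,\infty)$, with values in the positive semidefinite $2\times2$ matrices, such that $\int\tr\rho(\mathrm dk)+r=\|f\|^2$ and
\[
\ip{\mathcal Rf}{\hat P_tf}=\int\tr\bigl(Je^{-tA_k}\rho(\mathrm dk)\bigr)-re^{-\gamma t}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
For $h=\xi_1f_++\xi_2f_-$ with $\xi\in\C^2$, we have $F_h=\sum\bar\xi_iF_{ij}\xi_j$, where
\[
(F_{ij})=\begin{pmatrix}s^{-1}\ip{f_+}{Zf_+}&\ip{f_+}{Zf_-}\\-\ip{f_-}{Zf_+}&\|f_-\|^2-s\ip{f_-}{Zf_-}\end{pmatrix}.
\]
Lemma \ref{lem:st} and polarisation give $F_{ij}(p)=\int(p+k)^{-1}\sigma_{ij}(\mathrm dk)$, with $(\sigma_{ij})$ positive semidefinite. The total mass of $\sigma_{11}$ is $\lim_{p\to+\infty}pF_{11}=\|f_+\|^2$. Since $G$ is accretive, $F_{22}(p)\le\|f_-\|^2$ for $p>0$. Therefore
\[
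r:=\|f_-\|^2-\int k^{-1}\sigma_{22}(\mathrm dk)\ge0 .
\]
Define $\rho=D_k\,\sigma\,D_k$ with $D_k=\operatorname{diag}(1,k^{-1/2})$. This measure is positive semidefinite and has the stated mass. Moreover $F_{22}-\|f_-\|^2=-r-\int\frac p{p+k}\dif\rho_{22}$. For $\zeta>0$ it follows that
\begin{align*}
\ip{\mathcal Rf}{Zf}&=sF_{11}+F_{12}+F_{21}+s^{-1}\bigl(F_{22}-\|f_-\|^2\bigr)\\
&=\int\frac{s\dif\rho_{11}+\sqrt k\,(\mathrm d\rho_{12}+\mathrm d\rho_{21})-\zeta\dif\rho_{22}}{p+k}-\frac rs\\
&=\int\tr\bigl(J(\zeta+A_k)^{-1}\rho(\mathrm dk)\bigr)-\frac r{\zeta+\gamma}.
\end{align*}
Since $\|e^{-tA_k}\|\le1$, the two sides of the claimed identity are bounded continuous functions of $t$. We have just shown that their Laplace transforms agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All four statements hold for $\lambda=0$, so let $\lambda>0$.

(b)$\Rightarrow$(c). Put $\nu_k^2=\gamma^2/4-k$ and $S_k=\gamma\sinh(\nu_kt)/(2\nu_k)\in\R$. Since $(A_k-\gamma/2)^2=\nu_k^2\,\mathrm{Id}$, the matrix $e^{\gamma t/2}Je^{-tA_k}$ is real symmetric, with determinant $-1$ and trace $2S_k$. Hence
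\[
\|e^{-tA_k}\|=e^{-\gamma t/2}\Bigl(|S_k|+\sqrt{1+S_k^2}\Bigr).
\]
For $k\ge k_0$, either $0\le\nu_k\le\nu$, or $\nu_k$ is imaginary and $|S_k|\le\gamma t/2$. In both cases $|S_k|\le S$. So $\|e^{-tA_k}\|\le\Phi_\lambda(t)$, with equality at $k=k_0$. Also $e^{-\gamma t}\le\Phi_\lambda(t)$. Proposition \ref{prop:rep} now gives $|\ip f{\mathcal R\hat P_tf}|\le\Phi_\lambda(t)\|f\|^2$. Since $\mathcal R\hat P_t$ is self-adjoint and $\mathcal R$ is unitary, (c) follows.

(c)$\Rightarrow$(d) follows from \eqref{eq:Phi}, and (d)$\Rightarrow$(b) from the Laplace formula for the resolvent.

(b)$\Rightarrow$(a). Let $0\le y<\lambda$, $f\in\Dom(G)$ and $g=(G-y)f$. Apply Lemma \ref{lem:st} with $\zeta=-y$, $s=\gamma-y$ and $h=g_++g_-/s$. Then $\phi=f$, and $F_h\ge0$ reads
\[
\ip{\mathcal Rf}{(G-y)f}+s^{-1}\|g_-\|^2\ge0 .
\]
With $Y=(Gf)_--\gamma f_-$ we have $g_-=Y+sf_-$ and
\[
\ip{\mathcal Rf}{(G-y)f}=\Re\ip f{Gf}-2\Re\ip{f_-}Y-(2\gamma-y)\|f_-\|^2-y\|f_+\|^2 .
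\]
Expanding $\|g_-\|^2$ gives (a) with $y$ in place of $\lambda$. Let $y\uparrow\lambda$.

(a)$\Rightarrow$(b). Suppose that $y\in[0,\lambda)\cap\spec G$. As $\mathcal R(G-y)$ is self-adjoint, there are unit vectors $f_n$ with $(G-y)f_n\to0$. We may assume $\|(f_n)_\pm\|^2\to a_\pm$. Assumption \ref{ass:odd} gives $(\gamma-y)a_-\le ya_+$, so $a_+>0$. From (a),
\[
\lambda a_+\le ya_+-(\gamma-y)a_-+\frac{(\gamma-y)^2}{\gamma-\lambda}a_-,
\]
which simplifies to $(\gamma-\lambda)a_+\le(\gamma-y)a_-$. Hence $\gamma-\lambda\le y$, contradicting $y<\lambda\le\gamma/2$.

If $\lambda_*<\gamma/2$, then $\lambda_*\in\spec G$ by (b), and so $e^{-\lambda_*t}\in\spec\hat P_t$. Together with \eqref{eq:Phi}, this proves \eqref{eq:two}.

Finally, for Langevin dynamics with $U=k_0x^2/2$, the operator $G$ acts as $A_{k_0}$ in the orthonormal basis $(\sqrt{k_0}\,x,-v)$ of the linear functions. The norm of $\hat P_t$ is attained on this subspace \cite{ASS}, so it equals $\Phi_\lambda(t)$.
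\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{ass:odd} remains true with $2\lambda_*$ in place of $\gamma$, and (b) does not involve $\gamma$. So $\|\hat P_t\|\le(u+\sqrt{1+u^2})e^{-u}$ with $u=\lambda_*t$, and this is less than $e^{-1}$ at $u=2.73$. The real spectral values of $G$ are approximate eigenvalues, which gives the lower bound on $\lambda_*$. For a lift, (a) with $f=\Pi f$ gives $\lambda_*(\gamma-\lambda_*)\|f\|^2\le\|\opT f\|^2$.
\end{proof}

\section{Example: Langevin dynamics and RHMC}\label{sec:lang}

\begin{theorem}\label{thm:lang}
Let $\gamma_2=2\gamma$ for Langevin dynamics and $\gamma_2=\gamma$ for RHMC. Either $\lambda_*=\gamma/2$, or
\begin{equation}\label{eq:key}
\frac{\lambda_*(\gamma-\lambda_*)}m+\frac{2\lambda_*}{\gamma_2-\lambda_*}\Bigl(1+\frac Mm\Bigr)\ge1 .
\end{equation}
Consequently,
\[
\lambda_*\ge\min\Bigl\{\frac\gamma2,\frac{m\gamma}{\gamma^2+\frac43(m+M)}\Bigr\}\ \text{ (Langevin)},\qquad
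\lambda_*\ge\frac{m\gamma}{\gamma^2+3m+2M}\ \text{ (RHMC)}.
\]
For Langevin dynamics with convex $U$, we have $\lambda_*\ge\min\{\gamma/2,\,2m/(3\gamma)\}$. The choice $\gamma=2\sqrt{m/3}$ then gives $\lambda_*=\sqrt{m/3}$ and $\trel\le4.73\,m^{-1/2}$.
\end{theorem}

\begin{proof}
We use the corrector familiar from \cite{DMS,BFLS,FLL}. For a real, mean-zero function $u(x)$, put
\[
w=K^{-1}u,\qquad\phi=v\cdot\nabla w,\qquad\psi=(v\otimes v-\mathrm{Id}):\nabla^2w,\qquad\ell=\ip uw\le\|u\|^2/m.
\]
Then $\|\phi\|^2=\ell$ and $\|w\|^2\le\ell/m$. By \eqref{eq:bochner}, $\|\psi\|^2=2\|\nabla^2w\|^2\le2(\|u\|^2+M\ell)$. For both dynamics,
\begin{equation}\label{eq:test}
G^*w=\phi,\qquad G^*\phi=\gamma\phi-u+\psi .
\end{equation}
These identities are direct for $w\in C_c^\infty$, and they extend to $\Dom(K)$ by \eqref{eq:bochner} and closedness.

Suppose $\lambda=\lambda_*<\gamma/2$. Take a sequence of real unit vectors $f$ with $(G-\lambda)f\to0$; we omit its index. Write $f=u+f^1+f^2$, where $u=\Pi f$ and $f^1$ is the orthogonal projection onto the functions linear in $v$. Since $\ip f{Gf}\ge\gamma\|f^1\|^2+\gamma_2\|f^2\|^2$,
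\begin{equation}\label{eq:energy}
(\gamma-\lambda)\|f^1\|^2+(\gamma_2-\lambda)\|f^2\|^2\le\lambda\|u\|^2+o(1).
\end{equation}
So $\|u\|$ stays away from zero, and we rescale to have $\|u\|=1$. Pairing \eqref{eq:test} with $f$ gives
\[
\ip f\phi=\lambda\ell+o(\sqrt\ell),\qquad B:=1-\lambda(\gamma-\lambda)\ell=\ip{f^2}\psi+o(1).
\]
The first relation implies $\|f^1\|\ge\lambda\sqrt\ell-o(1)$. Thus \eqref{eq:energy} yields $(\gamma_2-\lambda)\|f^2\|^2\le\lambda B+o(1)$. Pass to a subsequence along which $\ell$ converges. In the limit, the second relation gives
\[
B^2\le\frac{2\lambda(1+M\ell)}{\gamma_2-\lambda}\,B,\qquad\text{so that}\qquad B\le\frac{2\lambda(1+M\ell)}{\gamma_2-\lambda}.
\]
As $\ell\le1/m$, this proves \eqref{eq:key}.

The first Langevin bound follows from $2\gamma-\lambda\ge3\gamma/2$. For RHMC, multiply \eqref{eq:key} by $\gamma-\lambda$. For Langevin dynamics with $M=0$, \eqref{eq:key} rearranges to
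\begin{equation}\label{eq:convex}
m\le\lambda\gamma+\frac{\lambda^3}{2\gamma-3\lambda},
\end{equation}
and the right-hand side is at most $\frac32\lambda\gamma$. The bound on $\trel$ follows from Corollary \ref{cor}.
\end{proof}

\begin{remark}[Sharpness]
For Langevin dynamics, no rate above $\min\{\gamma/2,m/\gamma\}$ holds for all convex potentials of gap at least $m$. Quadratic potentials give the bound $\gamma/2$. For the other bound, let $U$ be smooth and convex on $\R$, and equal to $a|x|$ for $|x|\ge\delta$. Its gap tends to $a^2/4$ as $\delta\to0$. For $\chi\in C_c^\infty((1,2))$, the functions $\chi(x/n)e^{a(x+v/\gamma)/2}$ are approximate eigenfunctions of $-\opL$ with eigenvalue $a^2/(4\gamma)$.

So our worst-case rate is exact for $\gamma\le2\sqrt{m/3}$. By \eqref{eq:convex}, it is exact up to a factor $1+O(m^2/\gamma^4)$ for large $\gamma$. In between, we determine it only within a factor $3/2$. Its maximum over $\gamma$ lies between $\sqrt{m/3}$ and $\sqrt{m/2}$.

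For RHMC, insert the centred energy $U+v^2/2$ in \eqref{eq:rhmc}, with the same potential. This gives $\lambda_*\le\gamma/(1+2\operatorname{Var}U)$, which tends to $\gamma/3$ as $\delta\to0$. Together with Corollary \ref{cor}, it shows that $m\gamma/(\gamma^2+3m)$ is asymptotically optimal both as $\gamma\to0$ and as $\gamma\to\infty$.
\end{remark}

\section{Example: adaptive Langevin dynamics}\label{sec:ald}

From now on, $\lesssim$ hides universal constants. We use Wei's theorem \cite[Theorem 1.3]{Wei}: if $G$ is maximally accretive, then
\begin{equation}\label{eq:wei}
\|e^{-tG}\|\le e^{\pi/2-\Psi t},\qquad\Psi=\inf\bigl\{\|(G-i\omega)f\|:\ \omega\in\R,\ f\in\Dom(G),\ \|f\|=1\bigr\}.
\end{equation}
In particular $\trel\lesssim1/\Psi$.

\begin{theorem}\label{thm:ald}
For adaptive Langevin dynamics, with $\Px=\min\{m,2d/\eps^2\}$,
\[
\trel\lesssim\frac1\gamma\Bigl(1+\frac{\gamma^2+M+\eps^{-2}}{\Px}\Bigr).
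\]
In particular, if $U$ is convex, $\gamma=\sqrt m$ and $1\le m\eps^2\le2d$, then $\trel\lesssim m^{-1/2}$.
\end{theorem}

This is the bound of \cite[Section 3]{BLW} without the constant $L$, and without discreteness of the spectrum of $K$. When $m$ is the exact gap, the last estimate matches the lower bound for lifts in \cite{EL1}. Replacing $M$ by $\max\{M,\Px\}$, we may assume $M>0$. Here $\nabla$ acts on the position only.

The constant $L$ enters \cite{BLW} through a term of the form $\psi\nabla U$. We remove the gradient part of this vector field, and show that the rest is controlled by $M$ alone.

\begin{lemma}\label{lem:helm}
For $\psi\in C_c^\infty(\R^d)$, let $\Theta=(K+M)^{-1}\nabla^*(\psi\nabla U)$. Then
\[
\|\Theta\|\le2\sqrt d\,\|\psi\|,\qquad\|\psi\nabla U-\nabla\Theta\|\le\sqrt{2d}\,\|\nabla\psi\|+2\sqrt{dM}\,\|\psi\| .
\]
\end{lemma}

\begin{proof}
We may take all functions real. Note that $\partial_iU=\partial_i+\partial_i^*$ as operators. For $\varphi\in C_c^\infty$, \eqref{eq:bochner} gives
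\[
\ip\Theta{(K+M)\varphi}=\ip\psi{\Delta\varphi+K\varphi}\le(\sqrt d+1)\|\psi\|\,\|(K+M)\varphi\|.
\]
The first bound follows by density.

For a vector field $B\in C_c^\infty$, put $\beta_{ij}=\partial_jB_i-\partial_iB_j$ and $D_i=\sum_j\partial_j^*\beta_{ij}$. Since $[\partial_i,\partial_j^*]=\partial_{ij}U$,
\[
F:=(K+\nabla^2U+M)B=\nabla\nabla^*B+D+MB .
\]
Such $F$ are dense. We have $\nabla^*D=0$ and $2\ip BD=\|\beta\|^2$, so
\[
\|F\|^2\ge\|D\|^2+M\|\beta\|^2+2M\|\nabla^*B\|^2+M^2\|B\|^2 .
\]
Also $\|\nabla B\|^2\le\ip BF\le\|F\|^2/M$.

Squaring the identity $\partial_k\beta_{ij}-\partial_j\beta_{ik}=\partial_i\beta_{kj}$ shows that $\sum\ip{\partial_k\beta_{ij}}{\partial_j\beta_{ik}}=\frac12\|\nabla\beta\|^2$. Hence
\[
\|D\|^2=\tfrac12\|\nabla\beta\|^2+\sum\ip{(\partial_{jk}U)\beta_{ij}}{\beta_{ik}}\ge\tfrac12\|\nabla\beta\|^2-M\|\beta\|^2,
\]
and so $\|\nabla\beta\|^2\le2\|F\|^2$.

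By the definition of $\Theta$, we have $\ip{\nabla\Theta}F=\ip\Theta{(K+M)\nabla^*B}=\ip{\psi\nabla U}{\nabla\nabla^*B}$. Therefore
\begin{align*}
\ip{\psi\nabla U-\nabla\Theta}F&=\ip{\psi\nabla U}D+M\ip{\psi\nabla U}B\\
&=\sum\ip{\partial_j\psi}{\partial_i\beta_{ij}}+M\ip\psi{\operatorname{div}B+\nabla^*B},
\end{align*}
where the terms containing $\partial_{ij}U$ and $\partial_{ij}\psi$ vanish because $\beta$ is antisymmetric. The sum is at most $\sqrt d\,\|\nabla\psi\|\|\nabla\beta\|\le\sqrt{2d}\,\|\nabla\psi\|\|F\|$. The last term is at most $2\sqrt{dM}\,\|\psi\|\|F\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ald}]
Put $b=\sqrt{2d}/\eps$, $\chi=(|v|^2-d)/\sqrt{2d}$ and $K_z=\partial_z^*\partial_z$. In the velocity variable, $\chi$ has mean $0$ and variance $1$. Moreover $\Pi\chi^4\le15$, and $\Pi(\chi^2v_iv_j)=(1+4/d)\delta_{ij}$.

Fix $\omega\in\R$ and a mean-zero function $w(x,z)\in C_c^\infty$. Let $\Theta$ be given by Lemma \ref{lem:helm} with $\psi=\partial_zw$, for each $z$. Define
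\[
W=\omega^2+K+\tfrac{b^2}8K_z,\qquad\phi=i\omega w+v\cdot\nabla w+\tfrac b8\chi\,\partial_zw+\tfrac1{4\eps}\Theta .
\]
Since $\Theta\in H^1$ does not depend on $v$, $\phi$ lies in the domain of $\opL^*$. A direct computation gives
\begin{equation}\label{eq:aldtest}
(-\opL^*+i\omega)\phi=-Ww+\tfrac{i\omega}{4\eps}\Theta+r,
\end{equation}
where $\Pi r=0$ and
\begin{align*}
r={}&(\gamma+2i\omega)\,v\cdot\nabla w+\bigl(\tfrac\gamma4+\tfrac{9i\omega}8\bigr)b\chi\,\partial_zw+(v\otimes v-\mathrm{Id}):\nabla^2w\\
&+\tfrac98b\chi\,v\cdot\nabla\partial_zw-\tfrac z\eps\,v\cdot\nabla w+\tfrac{b^2}8(\chi^2-1)\partial_z^2w\\
&+\tfrac b{4\eps}\chi\,(\partial_z\Theta-z\partial_zw)-\tfrac1{4\eps}\,v\cdot(\partial_zw\,\nabla U-\nabla\Theta).
\end{align*}

Let $N=\|Ww\|$. The operators $K$ and $K_z$ commute, and $W\ge\omega^2+\Px/8$ on mean-zero functions. The spectral theorem gives
\begin{gather*}
|\omega|\|w\|+\|\nabla w\|+b\|\partial_zw\|\lesssim\frac N{\sqrt{\omega^2+\Px}},\\
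\|Kw\|+b\|\nabla\partial_zw\|+b^2\|K_zw\|\lesssim N,\qquad\frac{|\omega|b}{\sqrt8}\|\partial_zw\|\le\frac N2 .
\end{gather*}
From $z=\partial_z+\partial_z^*$ we get
\[
\|\partial_z^2w\|\le\|K_zw\|,\qquad\|z\partial_zw\|\le2\|K_zw\|,\qquad\|z\nabla w\|\le2\|\nabla\partial_zw\|+\|\nabla w\|.
\]
We also use \eqref{eq:bochner}, the inequality $\eps^{-1}\le b$, and Lemma \ref{lem:helm} for both $\partial_zw$ and $\partial_z^2w$. Term by term, we find
\[
\frac{|\omega|}{4\eps}\|\Theta\|\le\frac N2,\qquad\|\phi\|\lesssim\frac N{\sqrt{\Px}},\qquad\|r\|\lesssim\sqrt{\gamma\Lambda}\,N,
\]
where $\Lambda$ denotes the right-hand side of the bound in the theorem.

Now let $f\in\Dom(G)$ with $\|f\|=1$, and put $\eta=\|(G-i\omega)f\|$ and $u=\Pi f$. Then $\gamma\|f-u\|^2\le\eta$. Pairing \eqref{eq:aldtest} with $f$ gives
\[
|\ip{Ww}u|\le\tfrac12N\|u\|+\|r\|\,\|f-u\|+\|\phi\|\,\eta .
\]
The functions $Ww$ are dense among the mean-zero functions of $(x,z)$. Hence $\|u\|\lesssim\sqrt{\Lambda\eta}+\eta/\sqrt{\Px}$. Since $\Lambda\ge\gamma^{-1}+\gamma/\Px\ge2/\sqrt{\Px}$, we obtain
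\[
1=\|u\|^2+\|f-u\|^2\lesssim\Lambda\eta+(\Lambda\eta)^2 .
\]
So $\Psi\gtrsim1/\Lambda$, and \eqref{eq:wei} completes the proof.
\end{proof}

\section{Upper and lower bounds for the generalised Langevin equation}\label{sec:gle}

Here $\Pi$ averages over $(v,z)$.

\begin{theorem}\label{thm:gle}
Assume $-M\le\nabla^2U\le L$ with $M\le L$, and put $\theta=\alpha^2\gamma/(\gamma^2+\alpha^2+L)$. For all $\alpha,\gamma>0$, the GLE satisfies
\[
\trel\lesssim\Bigl(1+\frac Mm\Bigr)\frac1\theta+\frac{\alpha^2}{\gamma m}.
\]
Conversely, for $U=\frac12(mx_1^2+Lx_2^2)$ with $m\le L$, we have $\trel\ge\frac13\max\{1/\theta,\ \alpha^2/(\gamma m)\}$.
\end{theorem}

For convex potentials the upper bound is therefore sharp in all four parameters. It has the ballistic order $m^{-1/2}$ exactly when $\alpha^2/\gamma\asymp\sqrt m$ and $\gamma\gtrsim\sqrt L$. The one-dimensional tuning $\alpha,\gamma\asymp\sqrt m$ gives $\trel\gtrsim Lm^{-3/2}$ for the potential above. It thus does not extend to anisotropic Gaussians, contrary to a remark in \cite[Section 4]{BLW}.

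We first find a substitute for Assumption \ref{ass:odd}, using time-weighted gradients in the manner of H\'erau \cite{Her}.

\begin{lemma}\label{lem:reg}
There is a universal $c\in(0,1]$ such that, with $\tau=c\,(\gamma^2+\alpha^2+L)^{-1/2}$,
\[
\theta\tau\,\|(\mathrm{Id}-\Pi)\hat P_\tau f\|^2\lesssim\|f\|^2-\|\hat P_\tau f\|^2\qquad\text{for all }f\in L^2(\hat\mu).
\]
\end{lemma}

\begin{proof}
By density, we may take $f\in C_c^\infty$ real. The function $f_t=\hat P_tf$ is smooth by H\"ormander's theorem. It has bounded gradient on $[0,\tau]$, because the drift is Lipschitz. Put
\[
Y=(Y_1,Y_2,Y_3)=(\nabla_zf_t,\ \alpha t\nabla_vf_t,\ \alpha t^2\nabla_xf_t).
\]
Differentiating the equation gives $t(\partial_t-\opL)Y=(B+E)Y$, with the block matrices
\[
B=\begin{pmatrix}0&1&0\\0&1&1\\0&0&2\end{pmatrix},\qquad E=-\begin{pmatrix}\gamma t&0&0\\\alpha^2t^2&0&0\\0&t^2\nabla^2U&0\end{pmatrix}.
\]
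For $t\le\tau$ we have $|E|\le3c$.

The rows $e_1^\top$, $e_1^\top B$, $e_1^\top B^2$ are independent. By pole placement, there is $a\in\R^3\setminus\{0\}$ such that all eigenvalues of $\tilde B=B+\frac12\mathrm{Id}-ae_1^\top$ have negative real part. Let $Q>0$ solve $Q\tilde B+\tilde B^\top Q=-3\,\mathrm{Id}$, and choose $c$ with $6c|Q|\le1$. Dropping the non-positive diffusion term, we obtain
\[
(\partial_t-\opL)(t\,Y\cdot QY)\le2Y\cdot Q\bigl(B+\tfrac12+E\bigr)Y\le-2|Y|^2+2|Qa||Y||Y_1|\le|Qa|^2|Y_1|^2 .
\]
On the other hand, $(\partial_t-\opL)f_t^2=-2\gamma|Y_1|^2$. So $\mathcal F_t=f_t^2+2\gamma|Qa|^{-2}t\,Y\cdot QY$ is a bounded subsolution, and It\^o's formula gives $\mathcal F_\tau\le\hat P_\tau(f^2)$. Integrating against $\hat\mu$,
\[
\gamma\tau\bigl(\|\nabla_zf_\tau\|^2+\alpha^2\tau^2\|\nabla_vf_\tau\|^2\bigr)\lesssim\|f\|^2-\|f_\tau\|^2 .
\]
Since $\alpha\tau\le1$ and $\gamma\alpha^2\tau^2=c^2\theta$, the claim follows from the Gaussian Poincar\'e inequality.
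\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gle}]
Let $\Lambda$ be the right-hand side of the upper bound. Take $f\in\Dom(G)$ with $\|f\|=1$, and $\omega\in\R$. Put $\eta=\|(G-i\omega)f\|$ and $u=\Pi f$. By \eqref{eq:wei}, it suffices to prove $\Lambda\eta\gtrsim1$. We may therefore assume that $\eta/\theta$ is smaller than any given universal constant.

We have $\|\hat P_\tau f-e^{-i\omega\tau}f\|\le\tau\eta$, and hence $1-\|\hat P_\tau f\|^2\le2\tau\eta$. As $\theta\tau\le1$, Lemma \ref{lem:reg} gives
\[
\|f-u\|^2\lesssim\eta/\theta+\tau^2\eta^2\lesssim\eta/\theta .
\]
In particular, we may assume $\|f_-\|^2\le1/4$. Identity \eqref{eq:im} uses only Assumption \ref{ass:flip}, and it now yields $|\omega|\le2\eta$. So $\|Gf\|\le3\eta$.

Define $w,\phi,\psi$ from $u$ as in the proof of Theorem \ref{thm:lang}. For the GLE,
\[
G^*\phi=-u+\psi+\alpha\,z\cdot\nabla w .
\]
Pair this with $f$, and use $\ip{z\cdot\nabla w}f=\ip{\nabla w}{\nabla_zf}$ and $\gamma\|\nabla_zf\|^2\le\eta$. We get
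\[
\|u\|\le\frac{3\eta}{\sqrt m}+\sqrt{2(1+M/m)}\,\|f-u\|+\alpha\sqrt{\frac\eta{\gamma m}} .
\]
Since $\Lambda\ge\gamma/\alpha^2+\alpha^2/(\gamma m)\ge2/\sqrt m$, it follows that $1=\|u\|^2+\|f-u\|^2\lesssim\Lambda\eta+(\Lambda\eta)^2$. This proves the upper bound.

For the lower bound, consider a coordinate with stiffness $k\in\{m,L\}$. On the linear functions of its three variables, $G$ has characteristic polynomial
\[
q(s)=s^3-\gamma s^2+(\alpha^2+k)s-\gamma k .
\]
Its roots $s_1,s_2,s_3$ satisfy $\trel\ge1/\Re s_j$. For $k=m$ we have $\sum1/s_j=(\alpha^2+m)/(\gamma m)$, so some root has $|s_j|\le3\gamma m/\alpha^2$. For $k=L$, using $s_1+s_2+s_3=\gamma$,
\[
\sum_{i<j}\frac1{s_i+s_j}=\frac{q'(\gamma)}{q(\gamma)}=\frac1\theta .
\]
So $|s_i+s_j|\le3\theta$ for some pair, and one of these two roots has real part at most $3\theta/2$.
\end{proof}

\end{document}
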